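# A short proof of the classification of $T$-flat quasi-Einstein manifolds with constant scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa, Ribeiro and Santos classified the simply connected $m$-quasi-Einstein manifolds with $m>1$, constant scalar curvature and vanishing $T$-tensor. We give a short, self-contained proof. Two divergence computations reduce $T=0$ to an equation $b(c-b)=0$ between constants, and one gradient flow then produces all nine models. A local argument shows that $T=0$ is automatic in dimension three, which gives their three-dimensional classification. Both proofs also cover $0<m<1$.

## 1. Introduction

Manifolds are connected, have dimension $n\ge3$, and may have boundary. An *$m$-quasi-Einstein manifold* $(M,g,u,\lambda)$ is a metrically complete Riemannian manifold with a smooth function $u$ such that

$$
\nabla^2u=\frac um(\operatorname{Ric}-\lambda g),\qquad u>0\text{ in }\operatorname{int}M,\qquad u=0\text{ on }\partial M. \tag{1}
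$$

Here $m>0$ and $\lambda$ are constants. It is *nontrivial* if $u$ is nonconstant. Write $R$ for the scalar curvature and $u_i=\nabla_iu$. The tensor $T$ of [CRS] is

$$
\begin{aligned}
T_{ijk}={}&\frac{m+n-2}{n-2}(R_{ik}u_j-R_{jk}u_i)+\frac m{n-2}(R_{jl}u_lg_{ik}-R_{il}u_lg_{jk})\\
&+\Big(\lambda+\frac{mR}{(n-1)(n-2)}\Big)(u_ig_{jk}-u_jg_{ik})-\frac u{2(n-1)}(\nabla_iR\,g_{jk}-\nabla_jR\,g_{ik}).
\end{aligned}
$$

**Theorem 1.** *Let $(M^n,g,u,\lambda)$ be a nontrivial simply connected $m$-quasi-Einstein manifold with constant scalar curvature and $m\ne1$. Then $T\equiv0$ if and only if, after multiplying $g$ and $u$ by positive constants, it is one of the following models, where $g=dt^2+\varphi(t)^2g_N$.*

| | $M$ | $\varphi$ | $u$ | $\lambda$ | $\operatorname{Ric}_N$ |
|---|---|---|---|---|---|
| (i) | $\mathbb S^n_+$ | $\sin t$ | $\cos t$ | $m+n-1$ | $(n-2)g_N$ |
| (ii) | $[-\frac\pi2,\frac\pi2]\times N$ | $1$ | $\cos t$ | $m$ | $mg_N$ |
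| (iii) | $[0,\infty)\times N$ | $1$ | $t$ | $0$ | $0$ |
| (iv) | $\mathbb H^n$ | $\sinh t$ | $\cosh t$ | $-(m+n-1)$ | $(n-2)g_N$ |
| (v) | $[0,\infty)\times N$ | $\cosh t$ | $\sinh t$ | $-(m+n-1)$ | $-(n-2)g_N$ |
| (vi) | $\mathbb R\times N$ | $e^t$ | $e^t$ | $-(m+n-1)$ | $0$ |
| (vii) | $\mathbb R\times N$ | $1$ | $\cosh t$ | $-m$ | $-mg_N$ |
| (viii) | $\mathbb R\times N$ | $1$ | $e^t$ | $-m$ | $-mg_N$ |
| (ix) | $[0,\infty)\times N$ | $1$ | $\sinh t$ | $-m$ | $-mg_N$ |

*In (i) and (iv), $N$ is the unit sphere and $t$ is the distance from the pole. In the other rows, $N$ is complete, simply connected and without boundary.*

**Theorem 2.** *If $n=3$, $m\neq1$ and $R$ is constant, then every nontrivial solution of (1) has $T\equiv0$, whether or not $M$ is complete. Consequently, a nontrivial simply connected $m$-quasi-Einstein $3$-manifold with $m\ne1$ has constant scalar curvature if and only if it is, up to scaling, one of*

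$$
\mathbb S^3_+,\qquad [-\tfrac\pi2,\tfrac\pi2]\times\mathbb S^2,\qquad [0,\infty)\times\mathbb R^2,\qquad \mathbb H^3,
$$

$$
[0,\infty)\times_{\cosh t}\mathbb H^2,\qquad \mathbb R\times_{e^t}\mathbb R^2,\qquad \mathbb R\times\mathbb H^2,\qquad [0,\infty)\times\mathbb H^2,
$$

*with the potentials and fibre curvatures given in the table.*

For $m>1$, these classifications are Theorem 1, Theorem 2 and Corollary 1 of [CRS]. The table fixes the normalizations and corrects two misprints in the statement there: the fibre metric in (v) is $g_N$, not $g_{\mathbb S^{n-1}}$, and the exponent of $u$ in (vi) has no factor $2$. The Einstein rows agree with [HPW2, Table 2.1].

### Previous work

For $m>1$, He, Petersen and Wylie [HPW2], building on Case, Shu and Wei [CSW], listed the Einstein solutions of (1) (Proposition 2.4). They also proved a splitting theorem covering $R=(n-1)\lambda$ (Theorem 1.9), and showed that three-dimensional solutions with constant scalar curvature are rigid (Theorem 1.3). Costa, Ribeiro and Zhou [CRZ] studied compact manifolds with boundary.

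The proof of Theorem 1 in [CRS] combines a formula for $|T|^2$ from [CRZ] with the formula for $\Delta R$ from [CSW] to find two possible values of $R$. It then invokes:

- the classifications of Einstein solutions and of rigid solutions in [HPW2];
- the compact rigidity theorem of [CRZ];
- the structure theorem for harmonic Weyl curvature, and real analyticity, from [HPW1].

It also passes from constant Ricci eigenvalues to parallel Ricci tensor, a step that requires further justification. One can shorten that proof by quoting [HPW2, Theorem 1.9] for the product case. The shortened proof still rests on both curvature formulas and on two separate global theorems. The later papers [CLS], [H] and [Z] treat other hypotheses, and I know of no other proof of Theorem 1.

### What is new

The contribution is the proof, which quotes no result about quasi-Einstein manifolds and no splitting or Obata-type theorem. It does not use the Weyl tensor, the Cotton tensor, the formula for $\Delta R$, or analyticity. The only curvature facts needed for Theorem 1 are the Ricci identity, the contracted Bianchi identity and the Ricci tensor of a warped product.

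One flow argument treats the Einstein and product cases, for all signs of $\lambda$, with or without boundary. In the product case, the flow crosses the critical set because its parameter is read off from the pair $(u,u')$ rather than from $u$ alone.

The proof also gives slightly more than [CRS]. It allows $0<m<1$, and it gives the full list without simple connectivity (Remark 1).

Several ingredients are known and are reproved here. Identities (2) and (3) appear, in other notation, in [CSW], [KK] and [HPW2, §3]. The link between tensors like $T$ and umbilicity of level sets is due to Cao and Chen [CC] and to Chen and He [CH]. The dichotomy in Lemma 3 is equivalent to [CRS, Proposition 7]. Integrating a Hessian equation along gradient lines goes back to Obata [O] and Tashiro [T]. Section 4 streamlines the idea of [HPW2, Theorem 1.3], without their auxiliary curvature tensor $Q$ or a separate boundary case.

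## 2. The condition $T=0$

In this section $u$ is a nonconstant solution of (1), $R$ is constant and $m\neq1$. Completeness is not used. We identify symmetric $2$-tensors with endomorphisms and put

$$
A=\frac1m(\operatorname{Ric}-\lambda g),\qquad\text{so that}\qquad\nabla^2u=uA.
$$

The trace $a=\operatorname{tr}A$ is constant, and $\operatorname{div}A=0$ by the contracted Bianchi identity.

The contracted Ricci identity $\operatorname{div}\nabla^2u=\nabla\Delta u+\operatorname{Ric}(\nabla u)$ therefore reads

$$
A\nabla u=(a+\lambda)\nabla u+mA\nabla u.
$$

With the constant $c=(a+\lambda)/(1-m)$, we obtain

$$
A\nabla u=c\nabla u,\qquad |A|^2=ca. \tag{2}
$$

The second equation follows from the divergence of the first, which is $u|A|^2=cau$. Also $\nabla|\nabla u|^2=2uA\nabla u=c\nabla u^2$, so

$$
|\nabla u|^2=cu^2+E\qquad\text{for a constant }E. \tag{3}
$$

The set $\Omega=\{\nabla u\neq0\}$ is dense. Otherwise $A=0$ on an open set, and hence everywhere, since $|A|$ is constant. Then $\nabla u$ would be parallel and zero somewhere, so $u$ would be constant.

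On $\Omega$ let $\nu=\nabla u/|\nabla u|$. Define

$$
b=\frac{a-c}{n-1},\qquad B=A-c\,\nu\otimes\nu-b\,(g-\nu\otimes\nu).
$$

Thus the constant $b$ is the mean eigenvalue of $A$ on $\nu^\perp$, and $B$ is the trace-free part of $A$ on $\nu^\perp$. By (2),

$$
|B|^2=|A|^2-c^2-(n-1)b^2=(n-1)\,b\,(c-b). \tag{4}
$$

**Lemma 3.** *The conditions $T\equiv0$, $B\equiv0$ and $b\in\{0,c\}$ are equivalent.*

*Proof.* The definitions of $c$ and $b$ give

$$
\lambda+mc=-(n-1)b,\qquad R=n\lambda+ma=(n-1)\big(\lambda+(m-1)b\big).
$$

In particular, $\operatorname{Ric}(\nabla u)=-(n-1)b\,\nabla u$. Write $[S]_{ijk}=S_{ik}u_j-S_{jk}u_i$. Substituting into the definition of $T$,

$$
\begin{aligned}
(n-2)T&=(m+n-2)[\lambda g+mA]-\big(m(n-1)b+(n-2)\lambda+m\lambda+m(m-1)b\big)[g]\\
&=m(m+n-2)\,[A-bg].
\end{aligned}
$$

On $\Omega$ we have $[\nu\otimes\nu]=0$, so $[A-bg]=[B]$. Moreover $[B]_{ijk}u_j=|\nabla u|^2B_{ik}$. Hence $T$ and $B$ vanish at the same points of the dense set $\Omega$. Now apply (4). ∎

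## 3. Proof of Theorem 1

Assume $T\equiv0$, so that $B=0$ and $b\in\{0,c\}$. Rescale $g$, and then $u$, so that $c,E\in\{0,\pm1\}$. By (3), $c\le0$ forces $E=1$. This leaves five possibilities. For each we fix a function $f$ on an interval $J$, with $f'^2=cf^2+E$ and $f''=cf$:

| $(c,E)$ | $(0,1)$ | $(1,1)$ | $(1,0)$ | $(1,-1)$ | $(-1,1)$ |
|---|---|---|---|---|---|
| $f(t)$ | $t$ | $\sinh t$ | $e^t$ | $\cosh t$ | $\cos t$ |
| $J$ | $[0,\infty)$ | $[0,\infty)$ | $\mathbb R$ | $\mathbb R$ | $[-\frac\pi2,\frac\pi2]$ |

By (3), $u$ takes its values in $f(J)$. For $f=e^t$ this uses $|\nabla\log u|=1$, which prevents $u$ from reaching $0$ at finite distance. The zeros of $f$ in $J$ are exactly the endpoints of $J$.

The nine models will come from the five choices of $f$ and the two choices of $b$, which coincide when $c=0$.

### Step 1. Write $u=f(t)$ with $t$ smooth

We construct a smooth function $t:M_0\to I$ with $u=f(t)$. Here $(M_0,I)=(M,J)$, except in case (C).

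**(A)** If $f$ is $t$, $\sinh t$ or $e^t$, put $t=f^{-1}(u)$.

**(B)** Suppose $f$ is $\cosh$ or $\cos$, and $b=0$. On $\Omega$ we have $A/c=\nu\otimes\nu$. By density, $A/c$ is a smooth rank-one orthogonal projection on all of $M$. Since $M$ is simply connected, its image has a smooth unit section $\xi$, and $(\xi u)^2=|\nabla u|^2$. By (3), the pair $(u,\xi u)$ takes values in

$$
\{(x,y):x\ge0,\ y^2=cx^2+E\}.
$$

This curve is a branch of a hyperbola or a semicircle, and $(f,f')$ maps $J$ diffeomorphically onto it. Define $t$ by

$$
(u,\xi u)=(f(t),f'(t)).
$$

**(C)** Suppose $f$ is $\cosh$ or $\cos$, and $b=c$. Then $\nabla^2u=cug$ on $M$. By (3), the critical points of $u$ are the points where $u=1$. They are nondegenerate and hence isolated, so $M_0=\Omega$ is connected. Put $I=J\cap(0,\infty)$ and $t=(f|_I)^{-1}(u)$.

### Step 2. Follow the gradient of $t$

By (3), $f'(t)^2|\nabla t|^2=|\nabla u|^2=f'(t)^2$. So $|\nabla t|=1$ on $\Omega$, and by density on $M_0$.

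The integral curves of $\nabla t$ therefore have unit speed and can be parametrized by $t$. Since $u=f(t)$, such a curve can reach $\partial M$, or a point removed in (C), only at an end of $I$. Also $\nabla t$ is normal to $\partial M$, because $t$ is locally constant there. By completeness of $M$, every integral curve is defined on all of $I$.

The flow thus identifies $M_0$ with $I\times N$, where $N$ is a level set of $t$, and

$$
g=dt^2+g_t .
$$

The manifold $N$ is connected and has no boundary. It is complete because it is closed in $M$, and it is simply connected when $M_0=M$.

In these coordinates $\nabla^2u=f''dt^2+\frac12f'\,\partial_tg_t$, so $B=0$ says that

$$
f'\,\partial_tg_t=2bf\,g_t .
$$

If $b=0$, then $g_t$ is independent of $t$. If $b=c\neq0$, then $bf=f''$ and $f'$ has no zero on $I$, so $g_t/f'^2$ is independent of $t$. Hence

$$
g=dt^2+\varphi^2g_N,\qquad 
\varphi=\begin{cases}1&\text{if }b=0,\\ |f'|&\text{if }b=c\ne0.\end{cases} \tag{5}
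$$

### Step 3. Restore the pole in case (C)

As $t\to0$, an integral curve converges to a critical point $p$. Along unit-speed geodesics from $p$ we have $u''=cu$, $u(0)=1$ and $u'(0)=0$. Hence $t=d(p,\cdot)$ near $p$.

A small geodesic sphere about $p$ is therefore open and closed in a level set of $t$. Level sets are connected, so the sphere is the whole level set. Every critical point is a limit of points with $t\to0$, so $p$ is the only one, and (5) expresses $g$ in geodesic polar coordinates at $p$.

Since $\varphi(t)/t\to1$, the metric $g_N=\lim_{t\to0}t^{-2}g_t$ is the unit round metric. Thus $M=\mathbb S^n_+$ if $f=\cos$, and $M=\mathbb H^n$ if $f=\cosh$.

### Step 4. The fibre and the converse

The Ricci tensor of $dt^2+\varphi^2g_N$ is [ON, Ch. 7, Corollary 43]

$$
\operatorname{Ric}=-(n-1)\frac{\varphi''}{\varphi}\,dt^2+\operatorname{Ric}_N-\big(\varphi\varphi''+(n-2)\varphi'^2\big)g_N .
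$$

For any metric of the form (5), with $u=f(t)$, we have $\varphi''=b\varphi$ and $\nabla^2u=u(c\,dt^2+b\varphi^2g_N)$. Comparing components, the differential equation in (1) is equivalent to

$$
\lambda=-mc-(n-1)b,\qquad 
\operatorname{Ric}_N=\big((n-2)(\varphi'^2-b\varphi^2)+m(b-c)\varphi^2\big)g_N. \tag{6}
$$

For $b=0$ this gives rows (ii), (iii), (vii), (viii) and (ix). For $b=c\ne0$ it gives rows (i), (iv), (v) and (vi).

Conversely, each row satisfies (6), so it solves (1) with $A=c\,dt^2+b\varphi^2g_N$. Hence $R$ is constant and $B=0$, and $T\equiv0$ by Lemma 3. The constants $b$ and $c$ depend only on $R,\lambda,m,n$. So $T$ also vanishes for every other nonconstant potential with the same $g$ and $\lambda$. ∎

## 4. Proof of Theorem 2

Let $n=3$ and suppose $B\not\equiv0$. By (4), the eigenvalues of $A$ on $\nu^\perp$ are the distinct constants

$$
\beta_\pm=b\pm\delta,\qquad \delta^2=b(c-b)>0 .
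$$

Near a point of $\Omega$, choose smooth unit eigenfields $e_\pm\perp\nu$. Let $K_\pm$ be the sectional curvature of the plane spanned by $e_\pm$ and $\nu$.

Fix a sign and drop it from the notation. The Ricci identity gives

$$
\operatorname{Rm}(e,\nabla u)\nabla u=\big(\nabla_e(uA)\big)\nabla u-\big(\nabla_{\nabla u}(uA)\big)e .
$$

Differentiating $A\nabla u=c\nabla u$ gives $(\nabla_eA)\nabla u=u\beta(c-\beta)e$. Since $\beta$ is constant, $\langle(\nabla_{\nabla u}A)e,e\rangle=0$. Taking the inner product of the Ricci identity with $e$, we get

$$
(K_\pm+\beta_\pm)|\nabla u|^2=\beta_\pm(c-\beta_\pm)u^2. \tag{7}
$$

In dimension three,

$$
K_+-K_-=\operatorname{Ric}(e_+,e_+)-\operatorname{Ric}(e_-,e_-)=2m\delta .
$$

Subtracting the two equations (7) and dividing by $2\delta$ yields

$$
(m+1)|\nabla u|^2=(c-2b)u^2 .
$$

This holds on an open set where $u$ is nonconstant. Comparison with (3) gives $(m+1)c=c-2b$, that is, $b=-mc/2$. But then

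$$
\delta^2=b(c-b)=-\tfrac14m(m+2)c^2\le0,
$$

a contradiction. So $B\equiv0$, and $T\equiv0$ by Lemma 3.

If $M$ is complete and simply connected, Theorem 1 applies. The fibre $N$ is a complete simply connected surface of constant curvature, so it is a round sphere, the Euclidean plane or a hyperbolic plane. This gives the stated list. Conversely, every metric in the list has constant scalar curvature. ∎

## 5. Remarks

**Remark 1 (dropping simple connectivity).** Simple connectivity was needed only to choose $\xi$ in case (B), and to conclude that $N$ is simply connected. If the line bundle in (B) is nontrivial, apply the proof on its orientation double cover, which is then $J\times N$. The deck involution preserves $u$ and reverses $\xi$, so it sends $t$ to $-t$. It preserves $\{t=0\}$ and permutes the flow lines, so it has the form

$$
(t,x)\mapsto(-t,\sigma x),
$$

where $\sigma$ is a fixed-point-free isometric involution of $N$. Without simple connectivity, the list therefore consists of the nine models, with no condition on $\pi_1(N)$, together with these quotients of (ii) and (vii).

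**Remark 2 (the value $m=1$ must be excluded).** The spatial Schwarzschild exterior, with its horizon as boundary and its static potential, solves (1) with $n=3$, $m=1$ and $\lambda=R=0$. Its Ricci eigenvalues are $\rho,-\rho/2,-\rho/2$, where the radial eigenvalue $\rho$ is nonconstant. Thus $T=2[\operatorname{Ric}]+\rho[g]=0$, but the metric is not in the table.
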